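\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{heil}{Heilbronn's Criterion}

\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dmod}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\re}{Re}

\title[Norm-Euclidean cyclic cubic fields]{A short proof of the classification of norm-Euclidean cyclic cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bagger, Booker, Kerr, McGown, Starichkova and Trudgian proved that exactly $13$ cyclic cubic fields are norm-Euclidean. We give a short proof of their theorem. Earlier computations cover the conductors up to $2\times10^{14}$, and we exclude all conductors from $10^{14}$ onwards by one elementary argument whose constants can be checked by hand. The only analytic inputs are the mean square of a short character sum and an explicit form of Mertens' theorem.
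\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A number field $K$, with ring of integers $\OK$ and norm $N$, is called norm-Euclidean if each $\alpha\in K$ satisfies $|N(\alpha-\beta)|<1$ for some $\beta\in\OK$. Such a field has class number one. The quadratic examples have been known since the work of Chatland and Davenport~\cite{CD} and of Barnes and Swinnerton-Dyer~\cite{BS}. The list of complex cubic examples was recently shown to be complete by Bagger, Booker and Trudgian~\cite{BBT}.

Our subject is the cyclic cubic case. Here genus theory shows that a field of class number one has conductor $f=9$ or prime conductor $f\equiv1\pmod 3$; see~\cite[\S2]{McG1}. Heilbronn~\cite{Hei} showed that the norm-Euclidean fields of this kind are finite in number. Godwin and Smith~\cite{God,Smi,GS} found thirteen of them and showed that there are no more with $f\le10^4$. The search was extended to $10^{10}$ by McGown~\cite{McG1}, and then by Lezowski and McGown~\cite[Proposition~2.2]{LM}. The combined outcome is as follows.

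\begin{prop}[Godwin, Smith, McGown, Lezowski]\label{prop:small}
Among the cyclic cubic fields of conductor $f\le2\times10^{14}$, the norm-Euclidean ones are exactly those with
\begin{equation}\label{eq:list}
f\in\{7,9,13,19,31,37,43,61,67,103,109,127,157\}.
\end{equation}
\end{prop}

McGown~\cite{McG2} ruled out larger conductors under the Generalised Riemann Hypothesis.\footnote{A proof of this hypothesis for Dirichlet $L$-functions is announced in the preprint~\cite{Liu}. We have not examined it, and we make no use of it.} Without that hypothesis, Lezowski and McGown could exclude $f\ge10^{50}$. The gap was closed by Bagger, Booker, Kerr, McGown, Starichkova and Trudgian~\cite{Six}, part of whose method has since been adapted to other prime degrees by Bagger~\cite{Bag}.

\begin{theorem}[\cite{Six}]\label{thm:big}
The norm-Euclidean cyclic cubic fields are exactly those whose conductor appears in~\eqref{eq:list}.
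\end{theorem}

The proof in~\cite{Six} starts from Proposition~\ref{prop:small} and the bound $10^{50}$. It handles $10^{22}\le f\le10^{50}$ with several estimates of Burgess type, which rest on Weil's bound and are applied case by case with computer assistance. It handles $2\times10^{14}\le f\le10^{22}$ with a further computation lasting about two weeks. We also start from Proposition~\ref{prop:small}, and we replace everything else by a direct proof of the following statement.

\begin{theorem}\label{thm:large}
No cyclic cubic field of conductor $f\ge10^{14}$ is norm-Euclidean.
\end{theorem}

The proof uses neither Burgess' bound, nor Weil's, nor any result from~\cite{Six}, and it requires no machine computation.

\section{Overview}\label{sec:overview}

By the remarks above, it is enough to consider prime conductors. From now on, $K$ is a cyclic cubic field of prime conductor $f\ge10^{14}$, and $\chi$ is a character of order $3$ modulo $f$. Thus $\chi(-1)=1$, and $\re\chi(n)=-\frac12$ whenever $n$ is a cubic non-residue. The letters $p$ and $q$ denote primes. The primes inert in $K$ are those which are cubic non-residues modulo $f$, and we call the first two $q_1<q_2$. We write $e(u)=e^{2\pi iu}$ and $u_+=\max\{u,0\}$.

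The Euclidean property enters only through Heilbronn's criterion~\cite{Hei}, which goes back to an idea of Erd\H{o}s and Ko~\cite{EK}. We state it in the form that we need and recall the proof.

\begin{heil}
Suppose that $K$ is norm-Euclidean and that $p,q$ are inert. If $f=a+b$ with positive integers $a,b$ such that $p\mid a$, $q\mid b$ and $\chi(a)=1$, then $p^3\mid a$ or $q^3\mid b$.
\end{heil}

\begin{proof}
Since $f$ is totally ramified and $\OK$ is a principal ideal domain, we have $f\OK=(\pi)^3$ with $|N(\pi)|=f$. Choose an integer $c$ with $c^3\equiv a\pmod f$, and then $\gamma\in\OK$ with $\gamma\equiv c\pmod\pi$ and $|N(\gamma)|<f$. The ideal $(\pi)$ is Galois invariant, so all conjugates of $\gamma$ are congruent to $c$ modulo $\pi$. Hence $N(\gamma)\equiv a\pmod f$, and $N(\gamma)$ is either $a$ or $-b$. An inert prime which divides $N(\gamma)$ divides $\gamma$, and so its cube divides $N(\gamma)$.
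\end{proof}

In~\cite{McG1,LM,Six}, a decomposition of $f$ violating this criterion is built from $q_1$, $q_2$ and an auxiliary non-residue $m$. This requires $q_1q_2m\ll f$, and hence strong bounds for each of the three numbers. We instead apply the criterion to many pairs of inert primes at once, and so estimate the sum
$$
T(x)=\sum_{\substack{q_1<p\le x\\ p\text{ inert}}}\frac1p .
$$

If $K$ is norm-Euclidean, each pair $p,q$ of inert primes gives an interval of length $f/(pq)$ on which $\chi$ almost omits one of its three values. When $p$ and $q$ lie in the same dyadic range, these intervals are dilated Farey arcs, and are therefore disjoint. The mean square estimate of Section~\ref{sec:charsum} leaves room for only a few of them. Once very small primes have been dealt with in Section~\ref{sec:q2}, this gives $T(\sqrt f/100)<0.086$ in Section~\ref{sec:I}. On the other hand, in Section~\ref{sec:II} we show that $T(25\sqrt f)>0.613$ for every $K$. The primes between $\sqrt f/100$ and $25\sqrt f$ are too few to make up the difference, as we check in Section~\ref{sec:proof}.

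Most of the tools are classical. Lemma~\ref{lem:ms} is a variant of an identity found in Davenport and Erd\H{o}s~\cite{DE}. Corollary~\ref{cor:pv} is a smoothed P\'olya--Vinogradov inequality of the kind given by Levin, Pomerance and Soundararajan~\cite{LPS}. The P\'olya--Vinogradov inequality was already used for small $q_1q_2$ in~\cite[Proposition~5.1]{McG1} and~\cite[\S4]{Six}. Section~\ref{sec:II} is Vinogradov's trick~\cite{Vin}, which also appears in~\cite[\S7]{Six}.

Bounding a moment from below by means of disjoint intervals near rational multiples of $f$ is an idea of Burgess~\cite{Bur}. It is applied to a cubic character omitting one value in~\cite[\S3]{Six}, where all the intervals are derived from a single initial interval $[1,H]$. The step that we have not seen elsewhere is to obtain the intervals from Heilbronn's criterion, one for each pair of inert primes.

\section{Character sum estimates}\label{sec:charsum}

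For real $t,\theta$ and $0<h\le f$, put
$$
S_{h,\theta}(t)=\sum_{t<n\le t+h}\chi(n)e(n\theta).
$$
As a function of $t$, the modulus of this sum has period $f$.

\begin{lemma}\label{lem:ms}
We have $\displaystyle\int_0^f|S_{h,\theta}(t)|^2\,dt\le fh$.
\end{lemma}

\begin{proof}
The set of $t$ for which $(t,t+h]$ contains both $n$ and $n+d$ has measure $(h-|d|)_+$. On expanding the square and using periodicity, we find that the integral equals
$$
\sum_{|d|<h}(h-|d|)e(d\theta)\sum_{n=1}^{f-1}\chi(n+d)\overline{\chi}(n).
$$
The inner sum is $f-1$ when $d=0$. For $0<|d|<f$ it is $-1$, because $1+dn^{-1}$ runs over all classes modulo $f$ other than $1$. The integral is therefore
$$
fh-\sum_{|d|<h}(h-|d|)e(d\theta)
=fh-\int_0^1\Bigl|\sum_{t<n\le t+h}e(n\theta)\Bigr|^2dt\le fh.\qedhere
$$
\end{proof}

\begin{cor}\label{cor:pv}
Let $w(n)=(h-|n-c|)_+$, where $c$ is real and $0<h\le f$. For all integers $r$ and $m\ge1$,
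\begin{align}
\Bigl|\sum_{n\equiv r\dmod m}\chi(n)w(n)\Bigr|&\le h\sqrt f,\label{eq:pv1}\\
\Bigl|\sum_{m\nmid n}\chi(n)w(n)\Bigr|&\le2\Bigl(1-\frac1m\Bigr)h\sqrt f.\label{eq:pv2}
\end{align}
\end{cor}

\begin{proof}
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:ms},
$$
\Bigl|\sum_{n}\chi(n)e(n\theta)w(n)\Bigr|=\Bigl|\int_{c-h}^{c}S_{h,\theta}(t)\,dt\Bigr|\le h\sqrt f
$$
for every $\theta$. The conditions $n\equiv r\pmod m$ and $m\nmid n$ have indicator functions
$$
\frac1m\sum_{j=0}^{m-1}e\Bigl(\frac{j(n-r)}m\Bigr)
\qquad\text{and}\qquad
1-\frac1m-\frac1m\sum_{j=1}^{m-1}e\Bigl(\frac{jn}m\Bigr),
$$
so both bounds follow from the triangle inequality.
\end{proof}

\section{A lower bound for \texorpdfstring{$q_2$}{q2}}\label{sec:q2}

We first show that a norm-Euclidean field has at most one very small inert prime.

\begin{prop}\label{prop:q2}
If $K$ is norm-Euclidean, then $q_2>700$.
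\end{prop}

\begin{proof}
Take $c=h=f/2$ in Corollary~\ref{cor:pv}, so that $w$ vanishes outside $(0,f)$. For a residue class $\cA$ modulo $m$, put
$$
R(\cA)=\sum_{\substack{a\in\cA\\ \chi(a)=1}}w(a)=\frac13\sum_{a\in\cA}\bigl(1+2\re\chi(a)\bigr)w(a).
$$
The function $w$ increases to $h$, then decreases, and has integral $h^2$. Hence $\sum_{a\in\cA}w(a)$ differs from $h^2/m$ by at most $h$, and~\eqref{eq:pv1} gives
$$
\Bigl|3R(\cA)-\frac{h^2}m\Bigr|\le h(2\sqrt f+1).
$$

Let $\cA_0$ be the class modulo $q_1q_2$ defined by $q_1\mid a$ and $q_2\mid f-a$. Let $\cA_1$ and $\cA_2$ be its subclasses, modulo $q_1^3q_2$ and $q_1q_2^3$, on which $q_1^3\mid a$ and $q_2^3\mid f-a$ respectively. Heilbronn's criterion shows that $R(\cA_0)\le R(\cA_1)+R(\cA_2)$, whence
$$
\frac{h^2}{q_1q_2}\Bigl(1-\frac1{q_1^2}-\frac1{q_2^2}\Bigr)\le3h(2\sqrt f+1).
$$
The bracket on the left is at least $23/36$. Therefore
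$$
q_2^2>q_1q_2\ge\frac{23f}{216(2\sqrt f+1)}>\frac{\sqrt f}{19}\ge\frac{10^7}{19}>700^2.\qedhere
$$
\end{proof}

\section{Cubic non-residues I}\label{sec:I}

This section contains the main step, which is that inert primes somewhat below $\sqrt f$ are scarce in a norm-Euclidean field.

\begin{theorem}\label{thm:upper}
If $K$ is norm-Euclidean, then $T(\sqrt f/100)<0.086$.
\end{theorem}

We prepare for the proof with two lemmas. For an ordered pair of distinct primes $p,q$, let $j,k$ be the integers with $kp-jq=1$ and $0<k<q$, and define
$$
\cI(p,q)=\Bigl(\frac{fj}p,\frac{fk}q\Bigr).
$$
This is a subinterval of $(0,f)$ of length $f/(pq)$.

\begin{lemma}\label{lem:arcs}
The intervals $\cI(p,q)$ have the following properties.
\begin{enumerate}
\item For any $y>0$, the intervals belonging to the ordered pairs of distinct primes in $(y/2,y]$ are pairwise disjoint.
\item Suppose that $K$ is norm-Euclidean and that $p,q$ are inert. Then the integers $z\in\cI(p,q)$ with $\chi(pqz)=1$ lie in the union of one residue class modulo $p^2$ and one modulo $q^2$.
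\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u,v$ are positive integers with $j/p<u/v<k/q$, then
$$
v=p(kv-qu)+q(pu-jv)\ge p+q>y.
$$
So none of these open intervals contains an endpoint of another, and any two of them are equal or disjoint. The fractions $j/p$ and $k/q$ are reduced, so the interval determines the pair $(p,q)$.

(2) For an integer $z\in\cI(p,q)$, the numbers
$$
a=p(fk-qz)\qquad\text{and}\qquad b=q(pz-fj)
$$
are positive, their sum is $f$, and $\chi(a)=\chi(pqz)$. If $\chi(pqz)=1$, then Heilbronn's criterion gives $qz\equiv fk\pmod{p^2}$ or $pz\equiv fj\pmod{q^2}$.
\end{proof}

\begin{lemma}\label{lem:dyadic}
Suppose that $K$ is norm-Euclidean and that $700<y\le\sqrt f/100$. Let $\cP$ be the set of inert primes in $(y/2,y]$ which exceed $700$. Then
$$
\sum_{p\in\cP}\frac1p\le\frac2y+\frac{4.01\,y}{\sqrt f}.
$$
\end{lemma}

\begin{proof}
Put $h=f/(2y^2)\ge5000$ and $S=S_{h,0}$. Let $p,q\in\cP$ be distinct, and suppose that $t$ and $t+h$ both lie in $\cI(p,q)$. The interval $(t,t+h]$ contains more than $h-1$ integers $z$. By Lemma~\ref{lem:arcs}(2), at most $2(h/700^2+1)$ of them have $\chi(pqz)=1$, and the others have $\re\chi(pqz)=-\frac12$. Consequently
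$$
|S(t)|\ge-\re\bigl(\chi(pq)S(t)\bigr)\ge\frac{h-1}2-3\Bigl(\frac h{700^2}+1\Bigr)>0.499\,h.
$$
These $t$ form a subset of $\cI(p,q)$ of measure $f/(pq)-h\ge f/(2pq)$. Lemma~\ref{lem:arcs}(1) and Lemma~\ref{lem:ms} now give
$$
(0.499\,h)^2\sum_{\substack{p,q\in\cP\\p\ne q}}\frac f{2pq}\le\int_0^f|S(t)|^2\,dt\le fh.
$$
Write $s=\sum_{p\in\cP}1/p$. Since $1/p<2/y$ for each $p\in\cP$, we obtain
$$
s\Bigl(s-\frac2y\Bigr)\le\sum_{\substack{p,q\in\cP\\p\ne q}}\frac1{pq}\le\frac2{0.499^2\,h}<\frac{(4.01\,y)^2}f.
$$
If $s>2/y$, then the left-hand side exceeds $(s-2/y)^2$, and the lemma follows. Otherwise there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Proposition~\ref{prop:q2}, every prime counted by $T$ exceeds $700$. Apply Lemma~\ref{lem:dyadic} with $y=2^{-i}\sqrt f/100$ for each integer $i\ge0$ such that $y>700$. Summing two geometric series, we get
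$$
T\Bigl(\frac{\sqrt f}{100}\Bigr)\le\frac4{700}+\frac{8.02}{100}<0.086.\qedhere
$$
\end{proof}

\section{Cubic non-residues II}\label{sec:II}

We now prove a bound in the opposite direction, which holds whether or not $K$ is norm-Euclidean.

\begin{theorem}\label{thm:lower}
We have $T(25\sqrt f)>0.613$.
\end{theorem}

Since $q_1$ may be small, we count only the integers that it does not divide. Write $q=q_1$ and $\delta=1-1/q$, and for $t>0$ put
$$
G(t)=\sum_{\substack{n\ge1\\q\nmid n}}(t-n)_+.
$$

\begin{lemma}\label{lem:G}
We have $\frac12\delta t^2-t\le G(t)\le\frac12\delta t^2$.
\end{lemma}

\begin{proof}
With $\{u\}$ denoting the fractional part of $u$,
$$
G(t)=\int_0^t\bigl(\lfloor u\rfloor-\lfloor u/q\rfloor\bigr)\,du=\frac{\delta t^2}2-\int_0^t\bigl(\{u\}-\{u/q\}\bigr)\,du.
$$
The last integral is at most $t$, and it remains to show that it is non-negative. It has period $q$ in $t$, so we may assume that $0\le t<q$. Then $t$ is the sum of the $\lfloor t\rfloor+1\le q$ numbers $1,\dots,1,\{t\}$, and the Cauchy--Schwarz inequality gives
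$$
\int_0^t\{u\}\,du=\frac{\lfloor t\rfloor+\{t\}^2}2\ge\frac{t^2}{2q}=\int_0^t\{u/q\}\,du.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $x=25\sqrt f<f$, and let $W$ be the contribution of the cubic non-residues $n$ to $G(x)$. Apply~\eqref{eq:pv2} with $c=0$, $h=x$ and $m=q$. As $\chi$ is even, this gives
$$
G(x)-\frac32W=\re\sum_{\substack{n\ge1\\q\nmid n}}\chi(n)(x-n)_+\le\delta x\sqrt f.
$$
Every $n$ contributing to $W$ is a multiple of an inert prime $p$ with $q<p\le x$. The multiples of such a prime contribute $pG(x/p)$ to $G(x)$, which is at most $\delta x^2/(2p)$ by Lemma~\ref{lem:G}. Hence $W\le\frac12\delta x^2\,T(x)$, and the lower bound in the same lemma yields
$$
\frac{\delta x^2}2\Bigl(1-\frac32T(x)\Bigr)\le\delta x\sqrt f+x.
$$
Since $\delta\ge\frac12$, we conclude that
$$
T(x)\ge\frac23\Bigl(1-\frac{2\sqrt f+4}x\Bigr)=\frac23\Bigl(0.92-\frac4x\Bigr)>0.613.\qedhere
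$$
\end{proof}

\section{Proof of Theorems~\ref{thm:large} and~\ref{thm:big}}\label{sec:proof}

We use the following form of Mertens' theorem, due to Rosser and Schoenfeld~\cite[Theorem~5]{RS}: there is a constant $B$ such that
\begin{equation}\label{eq:mertens}
\Bigl|\sum_{p\le u}\frac1p-\log\log u-B\Bigr|\le\frac1{2\log^2u}\qquad(u\ge286).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Suppose that $K$ is norm-Euclidean. Put $y=\sqrt f/100\ge10^5$ and $x=25\sqrt f=2500y$. Then $\log y>11.5$ and $\log x>19$. Also $\log x/\log y<1.68$, because $2500<10^{3.4}\le y^{0.68}$. By~\eqref{eq:mertens},
$$
\sum_{y<p\le x}\frac1p<\log1.68+\frac1{2\cdot11.5^2}+\frac1{2\cdot19^2}<0.519+0.006=0.525.
$$
Theorems~\ref{thm:lower} and~\ref{thm:upper} now give
$$
0.613<T(x)\le T(y)+\sum_{y<p\le x}\frac1p<0.086+0.525=0.611,
$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:big}]
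Proposition~\ref{prop:small} covers $f\le10^{14}$, and Theorem~\ref{thm:large} covers every larger conductor.
\end{proof}

\end{document}
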